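\documentclass[rsi,aip,amsmath,amssymb]{revtex4}

\begin{document}

\title{Aging after pressure jumps of finite duration: sharp bounds and a differential protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the aging predicted by the Tool-Narayanaswamy model after a pressure jump (crunch) of arbitrary size, duration and monotone profile. Existing analytical treatments of nonexponential aging assume an instantaneous jump, which a crunch starting in the fluid cannot provide. We prove that the aging curve always lies between those of two ideal jumps, for any relaxation spectrum and any structure dependence of the relaxation time, and that neither bound can be improved. With the usual exponential law for the relaxation time, the departure from equilibrium left by the crunch grows at most logarithmically with the compression rate. An ideal jump of this reduced size reproduces the whole curve with an explicit error, which vanishes for deep, regular ramps. In the same limit every stretched exponential misses the normalized curve by more than 7\%, contrary to the expectation formulated with the original crunch cell. Finally, we show how two non-ideal crunches yield the memory function of an ideal one with a controlled error. The results are analytical, and no new apparatus or data are reported.
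\end{abstract}

\maketitle

\section{Introduction}

A liquid compressed through its glass transition keeps changing long after the pressure has become constant. This physical aging depends on how the glass was made. Experiments therefore aim at the simplest preparation, an ideal jump, in which the control parameter changes before the structure can move.

Di Leonardo, Scopigno, Ruocco and Buontempo \cite{DL} approached this limit with an optical cell that raises the pressure by about 3 kbar in $t_c\approx10$ ms (a {\it crunch}). They followed the longitudinal modulus of a polymer over a timescale of 100 s and interpreted the data with the Tool-Narayanaswamy (TN) model \cite{Tool,Nara,Moy}. They replaced the compression rate by a delta function and expanded the resulting equation around one time. This gave a stretched exponential with parameters
\begin{equation}\label{old}
\tau^*=\frac{\tau_2\,e^{-\bar\alpha/e}}{1+\bar\alpha\beta/e},\qquad
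\beta^*=\frac{\beta}{1+\bar\alpha\beta/e},\qquad
\bar\alpha=(1-x)\alpha\Delta ,
\end{equation}
which was expected to improve as the jump $\Delta$ grows. Here $\tau_2$ is the final equilibrium relaxation time, $\alpha=d\ln\tau_{eq}/dP$, and $\beta$ and $x$ are the stretching and nonlinearity parameters.

The delta function is hardest to justify precisely when the jump is large. For $\tau_2=100$ s and $\alpha\Delta=20$ the initial relaxation time is
$$\tau_1=\tau_2e^{-\alpha\Delta}\simeq0.2\;\mu\textrm{s}\ll t_c ,$$
so the sample relaxes during much of the compression.

The ideal jump itself is now well understood. Logarithmic aging was described by Kovacs \cite{Kovacs}, and its duration in the TN model has been studied by M\'alek \cite{Malek}. Hecksher, Olsen and Dyre \cite{HOD} reduced the problem to a separable differential equation, which allows one jump to be predicted from another \cite{Roed}. Mehri {\it et al.} \cite{Mehri} wrote the corresponding quadrature and solved the weakly nonlinear case. A recent review is Ref.~\cite{Dyre}. All these jump formulas require an instantaneous change.

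For a finite rate, the fictive temperature is known to shift with the logarithm of the cooling rate \cite{Ritland,Moy}. The subsequent aging is obtained by numerical integration of each particular history \cite{KAHR,Bezot}. In the recent work of Rykner {\it et al.} \cite{Rykner}, for example, the up steps are ideal, while about half of the amplitude of a down step is lost during the cooling, and the measured temperature trace has to be integrated. We know of no earlier bounds on the aging curve that hold for all such histories.

In this paper we obtain, within the TN model:
{\it i)} optimal upper and lower bounds on the aging curve after any monotone crunch, Eq.~(\ref{band});
{\it ii)} the departure from equilibrium that a given compression rate can produce, Eqs.~(\ref{speed}) and (\ref{depth});
{\it iii)} an effective ideal jump with errors bounded at all times, Eqs.~(\ref{lambert}), (\ref{cov}) and (\ref{vanish});
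{\it iv)} the limiting curve for deep crunches, which rules out Eq.~(\ref{old}) and every other stretched exponential as a global description;
{\it v)} a protocol that measures the memory function without a jump faster than $\tau_1$, Eq.~(\ref{diff}).
The improvement over Ref.~\cite{DL} concerns the prediction and the protocol. We do not propose a faster cell.

\section{The finite-time crunch}

\subsection{The Tool-Narayanaswamy model in material time}

The sample is at equilibrium at pressure $P_1$ for $t<0$. By a crunch we mean any nondecreasing $P(t)$, steps included, that equals $P_2=P_1+\Delta$ for $t\ge t_c$. The temperature is constant. The fictive pressure $P_f$ and the material time $\xi$ obey
\begin{equation}\label{TN}
P_f(t)=P_1+\int_{[0,t]}\big[1-K(\xi(t)-\xi(t'))\big]\,dP(t'),\qquad
\frac{d\xi}{dt}=\frac1{\tau(P,P_f)} .
\end{equation}
The memory function is a mixture of exponentials,
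\begin{equation}\label{mix}
K(\xi)=\langle e^{-\lambda\xi}\rangle ,
\end{equation}
the average being over any probability distribution of rates $\lambda>0$. This includes the Kohlrausch-Williams-Watts (KWW) function $\exp(-\xi^\beta)$, $0<\beta\le1$ \cite{Pollard}.

We measure time in units of $\tau_2=\tau(P_2,P_2)$ and put
$$u=\alpha(P_2-P),\qquad y=\alpha(P_2-P_f),\qquad D=\alpha\Delta .$$
For an observable linear in $P_f$, such as the modulus of Ref.~\cite{DL}, $y$ is proportional to the distance from its final value. Since $1-K$ increases from 0 to 1, Eq.~(\ref{TN}) shows that $y$ never increases and that $y\ge u$. We call $y_c=y(t_c)\le D$ the {\it depth} of the crunch.

Except in Sec.~\ref{sband} we use the same clock as Ref.~\cite{DL}, $\tau\propto\exp\{\alpha[xP+(1-x)P_f]\}$ with $0<x<1$, that is
\begin{equation}\label{clock}
\frac{d\xi}{dt}=e^{xu+\nu y},\qquad \nu=1-x .
\end{equation}

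Let $t_w=t-t_c$ be the waiting time and $s=\xi(t)-\xi(t_c)$ the corresponding material time. Each increment $\alpha\,dP$ of the compression has a material age $\sigma\ge0$ at $t_c$. These increments define a positive measure $d\mu(\sigma)$ of total mass $D$, and after the crunch Eq.~(\ref{TN}) reads
\begin{equation}\label{rep}
y(s)=\int K(s+\sigma)\,d\mu(\sigma),\qquad \frac{ds}{dt_w}=\gamma(y),
\end{equation}
with $\gamma=\tau_2/\tau(P_2,P_f)$. The measure $\mu$ contains all the nonlinear dynamics during the compression. We shall not need to compute it.

\subsection{Two ideal jumps enclose every crunch}\label{sband}

In this subsection $\gamma$ is any positive continuous function. Define
$$\ell(\xi)=-\frac{K'(\xi)}{K(\xi)},\qquad F(\phi)=-K'\big(K^{-1}(\phi)\big),\quad 0<\phi<1 .$$
An ideal jump of size $d$ has $y=dK(s)$, hence $-dy/ds=dF(y/d)$. Its aging curve $Y_d(t)$ is the inverse of the known quadrature \cite{HOD,Mehri}
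\begin{equation}\label{ideal}
T_d(y)=\int_y^d\frac{dz}{\gamma(z)\,d\,F(z/d)} .
\end{equation}

Both $K$ and $-K'$ are positive mixtures of exponentials, so they are log-convex by the Cauchy-Schwarz inequality. Log-convexity of $K$ has two consequences that are familiar in reliability theory \cite{BP}: $\ell$ is nonincreasing, and $K(s+\sigma)\ge K(s)K(\sigma)$. The first means that $F(\phi)/\phi$ is nondecreasing. The second gives
\begin{equation}\label{super}
y(s)\ge y_cK(s).
\end{equation}
Log-convexity of $-K'$ means that $F'(\phi)=-K''/K'$ is nonincreasing in $\xi$, and thus nondecreasing in $\phi$. Hence $F$ is convex.

Let $s>0$. Jensen's inequality for the probability measure $\mu/D$ gives
$$-\frac{dy}{ds}=\int F\big(K(s+\sigma)\big)\,d\mu\;\ge\; D\,F(y/D).$$
In the other direction,
$$-\frac{dy}{ds}=\int\ell(s+\sigma)K(s+\sigma)\,d\mu\;\le\;\ell(s)\,y
=y\,\frac{F(K(s))}{K(s)}\;\le\; y_cF(y/y_c),$$
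where the last step uses (\ref{super}). Therefore
\begin{equation}\label{rate}
D\,F(y/D)\;\le\;-\frac{dy}{ds}\;\le\;y_c\,F(y/y_c).
\end{equation}
After the crunch the clock depends on $y$ alone. We can thus multiply (\ref{rate}) by $\gamma(y)$ and separate variables, which gives $T_{y_c}(y)\le t_w\le T_D(y)-T_D(y_c)$. We conclude that, {\it for every crunch, every spectrum and every clock,}
\begin{equation}\label{band}
Y_{y_c}(t_w)\;\le\; y(t_w)\;\le\; Y_D(t_w+t_0),\qquad t_0=T_D(y_c),
\end{equation}
{\it at all $t_w\ge0$}. The fastest possible aging is that of a fresh jump of size $y_c$. The slowest is that of the nominal jump, taken from the moment when it passes through $y_c$. The proof applies unchanged to a monotone decompression or temperature ramp, with $y$ defined to be positive.

No narrower band can be stated in terms of $D$ and $y_c$. If $y_c=D$ the two edges coincide. If $y_c<D$, choose $0\le p<y_c$. Apply a step $D-p$, wait for the material time $\sigma$ fixed by $(D-p)K(\sigma)=y_c-p$, and then apply the remaining step $p$. The depth is $y_c$, and
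\begin{equation}\label{two}
y(s)=pK(s)+(D-p)K(s+\sigma).
\end{equation}
For $p=0$ this is the upper edge of (\ref{band}). For $p\to y_c$ it tends uniformly to $y_cK(s)$, the lower edge. The time $\int ds/\gamma(y(s))$ needed to reach a given level is continuous in $p$. Hence every interior point of the band lies on the aging curve of some crunch with the given $D$ and $y_c$.

\subsection{The depth of a crunch}

We return to the clock (\ref{clock}) and assume that $m=\int_0^\infty K\,d\xi$ is finite. For the KWW function $m=\Gamma(1+1/\beta)$. Suppose that the compression rate never exceeds $R$, so that $|\dot u|\le r=\alpha R\tau_2$.

Since $y\ge u$, the clock rate is at least $e^u$. The material time that elapses between two levels $v>u$ of the ramp is therefore at least $(e^v-e^u)/r$, and
$$y-u\le\int_u^\infty K\Big(\frac{e^v-e^u}{r}\Big)dv
=\int_0^\infty\frac{K(\sigma)\,d\sigma}{\sigma+e^u/r}
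\le\int_0^m\frac{d\sigma}{\sigma+e^u/r}.$$
The last step holds because $0\le K\le1$, $K$ has area $m$, and the weight is decreasing. Thus $e^y\le e^u+mr$ throughout the compression. In particular
\begin{equation}\label{speed}
y_c\le\ln(1+mr),
\end{equation}
{\it whatever the initial pressure and the profile.}

At constant rate this bound is reached up to an additive constant. Let $mr>1$ and $L=\min(D,\ln mr)$. For $u\le L$ we have just shown that $e^y\le2mr$. The age at $t_c$ of the increment applied at level $u$ then satisfies
$$\sigma(u)=\frac1r\int_0^ue^{xv+\nu y}\,dv\le\frac{(2mr)^\nu e^{xu}}{xr}\le\frac{2m}{x}\,e^{-x(L-u)} .$$
Inserting this in $y_c\ge\int_0^LK(\sigma(u))\,du$ we find
\begin{equation}\label{depth}
L-C\le y_c\le L+\ln2,\qquad C=\frac1x\int_0^{2m/x}[1-K(\sigma)]\frac{d\sigma}{\sigma}.
\end{equation}
For the KWW function $C\le(2m/x)^\beta/(x\beta)$. This is a rigorous form of the logarithmic rate rule \cite{Ritland,Moy}, with a constant independent of both $\Delta$ and $R$.

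As an illustration, take a linear ramp with $t_c=10$ ms, $\tau_2=100$ s, $D=20$ and $\beta=x=1/2$. These values are representative and are not fitted to data. Then $r=2\times10^5$, $m=2$ and $y_c\le12.9$, so more than a third of the jump has relaxed before the compression ends. To keep 95\% of it, the ramp would have to be over 400 times faster. The parameter $\bar\alpha$ of Eq.~(\ref{old}) grows linearly with $\Delta$, whereas the actual nonlinearity $\nu y_c$ saturates at a fixed rate.

\section{An application: the analysis of crunch experiments}

\subsection{Accuracy of the effective jump}

Equation (\ref{band}) suggests replacing the crunch by an ideal jump of size $y_c$, and shows that the error
$$E(t_w)=y(t_w)-Y_{y_c}(t_w)$$
is never negative. We now bound it from above. Unless stated otherwise, $K$ is the KWW function with $\beta<1$. We write $a=1/\beta-1$ and $k=-d\ln y/ds$. Then $F(\phi)=\beta\phi[\ln(1/\phi)]^{-a}$, and (\ref{rate}) becomes
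\begin{equation}\label{kww}
[\ln(y_c/y)]^a\le\frac\beta k\le[\ln(D/y)]^a .
\end{equation}
The ratio of the two bounds tends to one as $y\to0$. This gives a precise meaning to the loss of history at long times anticipated in Ref.~\cite{DL}.

Fix a time at which $E>0$. The actual curve has reached the level $y$ in the time
$$t_w=\int_y^{y_c}\frac{e^{-\nu z}}{z\,k}\,dz .$$
In the same time the ideal curve has descended from $y_c$ to $y-E>0$. Keeping only the part of this descent below $y_c-E$, we have
$$t_w>\int_y^{y_c}\frac{e^{-\nu(z-E)}}{\beta(z-E)}\Big[\ln\frac{y_c}{z-E}\Big]^a dz .$$
Now $1/(z-E)>1/z$ and $\ln[z/(z-E)]\ge E/y_c$. Comparing the integrands, there must be a level $z\in(y,y_c)$ at which
\begin{equation}\label{key}
e^{\nu E}\Big[\ln\frac{y_c}{z}+\frac{E}{y_c}\Big]^a<\frac\beta k .
\end{equation}

{\it Arbitrary profiles.} By (\ref{kww}) the right side of (\ref{key}) is at most $[\ln(y_c/z)+\ln(D/y_c)]^a$. Taking the power $1/a$ and using $e^{\nu E/a}>1$ gives $Ee^{\nu E/a}<y_c\ln(D/y_c)$. With the Lambert function, defined by $W(z)e^{W(z)}=z$, this means that for every crunch and at all times
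\begin{equation}\label{lambert}
0\le E\le\frac a\nu\,W\Big(\frac{\nu y_c}{a}\ln\frac D{y_c}\Big).
\end{equation}
Since $y_c\ln(D/y_c)\le D/e$, the error grows at most logarithmically with the jump.

The bound is optimal up to an additive constant. Take (\ref{two}) with $p=0$ and $D=2y_c$, for which the right inequality in (\ref{kww}) is an equality. This curve needs a time of at least $(\ln2)^ae^{-\nu y_c}/(\beta y_c)$ to fall by one unit. The ideal curve falls by $q\le y_c/2$ in a time of at most $2(2q/y_c)^ae^{\nu q-\nu y_c}/(\beta\nu y_c)$. For large $y_c$ it follows that $q=E+1$ satisfies $qe^{\nu q/a}\ge C'y_c$ at the time when $y=y_c-1$, with $C'>0$ depending only on $\beta$ and $\nu$. Because $dW/d\ln z<1$, this lower bound on $E$ differs from (\ref{lambert}) by a bounded amount.

{\it Regular ramps.} If the compression rate is bounded, define the shape factor
\begin{equation}\label{kappa}
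\kappa=\sup_{0<t<t_c}|\dot u(t)|\int_t^{t_c}e^{-x[u(t)-u(t')]}\,dt' .
\end{equation}
It does not change when the profile is stretched in time. A linear ramp has $\kappa\le1/x$, and in general $\kappa\le R_{\max}/(xR_{\min})$. The age $\sigma(t)$ of the increment applied at time $t$ obeys $|\dot\sigma|=e^{xu+\nu y}$. As $y$ is nonincreasing, $\sigma\le e^{\nu y(t)}\int_t^{t_c}e^{xu}dt'$. Together with $d\mu=|\dot u|\,dt$ this yields
\begin{equation}\label{haar}
d\mu\le\kappa\,\frac{d\sigma}{\sigma}.
\end{equation}

A first consequence holds for any spectrum (\ref{mix}) in which $\ln\lambda$ has a finite standard deviation $w$. Let $\lambda,\lambda'$ be independent rates. Then
$$K(s+\sigma)-K(s)K(\sigma)=\tfrac12\big\langle(e^{-\lambda s}-e^{-\lambda's})(e^{-\lambda\sigma}-e^{-\lambda'\sigma})\big\rangle ,$$
and the product being averaged is nonnegative. We integrate with (\ref{haar}) and use Frullani's formula $\int_0^\infty(e^{-\lambda\sigma}-e^{-\lambda'\sigma})\,d\sigma/\sigma=\ln(\lambda'/\lambda)$, obtaining
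$$y(s)-y_cK(s)\le\kappa\,{\rm Cov}(e^{-\lambda s},-\ln\lambda)\le\kappa w\sqrt{K(2s)-K(s)^2}.$$
By (\ref{super}) the actual clock is at least as fast as the ideal one at each $s$. At equal $t_w$ the actual $s$ is therefore the larger one, and so $E\le y(s)-y_cK(s)$. Hence
\begin{equation}\label{cov}
E\le\kappa w\,\sup_s\sqrt{K(2s)-K(s)^2}\le\frac{\kappa w}{2}.
\end{equation}
For the KWW function the moments $\langle\lambda^{-n}\rangle=\Gamma(1+n/\beta)/\Gamma(1+n)$ \cite{LP} give $w^2=\pi^2(\beta^{-2}-1)/6$. A linear ramp with $\beta=x=1/2$ thus has $E<1.6$, for every jump size and every duration.

For deep ramps the error actually tends to zero. From (\ref{rep}), (\ref{super}) and (\ref{haar}),
$$k=\ell(s)-\frac1y\int[\ell(s)-\ell(s+\sigma)]K(s+\sigma)\,d\mu\;\ge\;\ell(s)\Big[1-\frac{\kappa J}{y_c}\Big],$$
where
$$J=\int_0^\infty\Big[1-\Big(1+\frac\sigma s\Big)^{\beta-1}\Big]\frac{K(s+\sigma)}{K(s)}\frac{d\sigma}\sigma .$$
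For $\sigma<s$ the bracket is at most $\sigma/s$, so this range contributes at most 1. For $\sigma>s$ we use $(s+\sigma)^\beta-s^\beta\ge b\sigma^\beta$, with $b=2^\beta-1$, and the inequality $\int_z^\infty e^{-v}dv/v\le\ln(1+1/z)$ \cite{AS}. With $V=s^\beta$ the result is
$$J\le\bar J(V)=1+\frac1\beta\ln\Big(1+\frac1{bV}\Big).$$
Next, $\ell\,ds=dV$ and
$$\int_0^V\ln\Big(1+\frac1{bv}\Big)dv=V\ln\Big(1+\frac1{bV}\Big)+\frac{\ln(1+bV)}{b},$$
where the last term is at most $V$. Therefore
$$\ln\frac{y_c}{y}=\int_0^sk\,ds'\ge V\Big\{1-\frac\kappa{y_c}\Big[\bar J(V)+\frac1\beta\Big]\Big\}.$$
Put $V_0=y_c^{-2}$ and assume that
$$\epsilon=\frac\kappa{y_c}\Big[1+\frac1\beta+\frac1\beta\ln\Big(1+\frac{y_c^2}{b}\Big)\Big]<1 .$$
Since $\ell=\beta V^{-a}$, for $V\ge V_0$ we have shown that
$$\frac\beta k\le\frac{V^a}{1-\epsilon},\qquad \ln\frac{y_c}{y}\ge(1-\epsilon)V .$$
The function $y(s)$ is itself a mixture of exponentials, so $k$ is nonincreasing. Thus $\beta/k\le\hat V^a/(1-\epsilon)$ for all $V$, where $\hat V=\max(V,V_0)$. If $E\ge1/y_c$, the bracket in (\ref{key}) is at least $(1-\epsilon)\hat V$: use its first term when $V\ge V_0$ and its second term otherwise. Equation (\ref{key}) then gives $e^{\nu E}<(1-\epsilon)^{-1/\beta}$, and so
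\begin{equation}\label{vanish}
E\le\max\Big\{\frac1{y_c},\,-\frac{\ln(1-\epsilon)}{\beta\nu}\Big\}=O\Big(\frac{\ln y_c}{y_c}\Big).
\end{equation}
At fixed $\beta$, $x$ and $\kappa$, the error in the normalized curve $y/y_c$ is therefore $O(\ln y_c/y_c^2)$, uniformly in $t_w$, $\Delta$ and $t_c$.

This last bound is of asymptotic interest. For $\beta=x=1/2$ and $\kappa=2$, the condition $\epsilon<1$ requires $y_c$ of about 40 or more. At laboratory depths one should use (\ref{band}), (\ref{lambert}) and (\ref{cov}).

\subsection{Fictive pressure after a deep crunch}

Consider crunches with $y_c\to\infty$ and either $\kappa$ bounded or $\ln\ln D\ll y_c$. By (\ref{cov}) or (\ref{lambert}) we have $E/y_c\to0$ uniformly in time. The normalized curve $\phi=y/y_c$ thus has the same limit as the ideal one.

The ideal curve reaches the value $\phi$ at the time $T=\int_0^{K^{-1}(\phi)}e^{-\nu y_cK(s)}ds$. For $0<\phi<\phi'<1$,
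$$[K^{-1}(\phi)-K^{-1}(\phi')]\,e^{-\nu y_c\phi'}\le T\le K^{-1}(\phi)\,e^{-\nu y_c\phi}.$$
Letting $y_c\to\infty$ and then $\phi'\to\phi$ shows that $\ln T/(\nu y_c)\to-\phi$. In terms of $\zeta=1+\ln t_w/(\nu y_c)$, therefore,
\begin{equation}\label{loglaw}
\phi\;\to\;\min\{1,\max(0,1-\zeta)\}.
\end{equation}
The convergence is uniform because the curves are monotone and the limit is continuous. This is the classical logarithmic law \cite{Kovacs}, established here for finite-time crunches.

No stretched exponential $G=\exp[-(t_w/\tau^*)^{\beta^*}]$ can follow (\ref{loglaw}), however its parameters are chosen. At $\zeta=0$, $0.36$ and $0.81$ the limit takes the values $1$, $0.64$ and $0.19$. An error of at most $0.07$ would require
$$G_1\ge0.93,\qquad G_2\le0.71,\qquad G_3\ge0.12 .$$
For $h=\ln(-\ln G)$ this implies $h_1<-2.62$, $h_2>-1.08$ and $h_3<0.76$. But $h$ is affine in $\zeta$, so $h_2=(5h_1+4h_3)/9<-1.11$, a contradiction. The inequalities hold with a margin. Hence, {\it for all sufficiently deep crunches in this class, every stretched exponential deviates from $\phi$ by more than $0.07$ at some time.}

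The particular choice (\ref{old}) does worse, even for an ideal jump. There $\bar\alpha=\nu y_c$ and $G\to\exp[-\exp(e\zeta+1-e)]$. This curve is tangent to (\ref{loglaw}) at $\phi=1/e$, but at $\zeta=0$ it is off by
$$1-\exp(-e^{1-e})\simeq0.164 .$$
Equation (\ref{old}) is thus correct locally, while its global accuracy does not become arbitrarily good for large jumps. This does not conflict with a good fit at moderate depth, such as the one reported in Ref.~\cite{DL}.

\subsection{Pressure overshoot}

In a real cell the pressure may pass its final value and drift back \cite{DL}. Let $t_c$ be the first time at which $P=P_2$, and suppose only that $|u|\le\eta$ afterwards. Call $y_0$ the curve that would be obtained without this drift.

The function $y_0(s)$ is convex, so its slope is steeper at all earlier times. It follows that $t_w\le e^{-\nu y_0}/(\nu|dy_0/ds|)$, that is
$$\Big|\frac{dy_0}{d\ln t_w}\Big|\le\frac1\nu .$$
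Integrating Eq.~(\ref{TN}) by parts gives $y(s)=y_0(s)+v(s)$, where
$$v(s)=\int_0^s|K'(s-s')|\,u(s')\,ds',\qquad |v|\le\eta .$$
At each $s$ the clock is changed by the factor $e^{xu+\nu v}$, which lies between $e^{-\eta}$ and $e^{\eta}$. The time needed to reach $s$ changes by a factor in the same range. Hence
\begin{equation}
|y(t_w)-y_0(t_w)|\le(1+1/\nu)\,\eta ,
\end{equation}
and the bounds on the aging curve survive with this added tolerance.

\subsection{A differential protocol}

Since the band (\ref{band}) is sharp, its width can be reduced only by further information on the compression. A second run removes the need to model it. The idea is the superposition principle in material time \cite{Nara}, and $K$ is again any mixture (\ref{mix}). The steps are as follows:
\begin{enumerate}
\item in run A, crunch from $P_1$ to $P_2$ and record $P_f^A$;
\item in run B, repeat the same pressure trace up to $t_c$, continue monotonically to $P_2+\delta P$ during an extra time $t_\delta$, and record $P_f^B$;
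\item express both records in the material time $s$ elapsed since $t_c$, and form $Q(s)=1-[P_f^B(s)-P_f^A(s)]/\delta P$.
\end{enumerate}
The third step needs the clock parameters, as does the analysis of ideal jumps. It also needs records that start at $t_c$.

Up to $t_c$ the two histories coincide, so their contributions to Eq.~(\ref{TN}) cancel exactly at equal $s$. Let $s_\delta$ be the material duration of the extra compression. For $s>s_\delta$, $Q(s)$ is an average of $K(s-s')$ over $0\le s'\le s_\delta$. It therefore lies between $K(s)$ and $K(s-s_\delta)$.

The clock only slows down during the extra compression, so $s_\delta\le t_\delta e^{\nu y_c}$. Moreover $K$ is convex, and $\xi|K'(\xi)|\le1/e$ by (\ref{mix}). Using (\ref{speed}) we arrive at
\begin{equation}\label{diff}
0\le Q(s)-K(s)\le\frac{s_\delta}{e\,(s-s_\delta)},\qquad s_\delta\le t_\delta\,(1+mr)^{\nu}.
\end{equation}
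For the KWW function the error bound can be multiplied by $\beta$.

The initial pressure does not appear in (\ref{diff}). If the compression simply continues at the same rate, then $t_\delta=\alpha\,\delta P/r$ and $s_\delta=O(r^{-x})$. The compression now has to be fast compared with the relaxation time of the {\it glass}, and no longer with that of the initial liquid.

In the example following Eq.~(\ref{depth}), the choice $\alpha\,\delta P=1$ gives $s_\delta\le3.2\times10^{-3}$. Then $Q$ reproduces $K$ to better than $0.007$ for all $s\ge0.1$, although each of the two crunches has lost more than a third of its amplitude.

\section{Conclusions}

We have replaced the two approximations used to interpret the crunch experiment by statements that hold at all waiting times and for compressions of finite duration. Every monotone crunch ages between two ideal jumps, and these bounds are optimal. Its depth is limited by the logarithm of the compression rate. An ideal jump of that depth describes the whole decay with an explicit error, which vanishes for deep regular ramps. In that limit the decay stays a finite distance away from every stretched exponential. The difference of two crunches gives the memory function even when neither is close to ideal.

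These are consequences of the isothermal TN equations. Compression heating is not included, and the model itself can fail far from equilibrium \cite{Rykner}. The differential protocol has not been tried in the laboratory, and it requires a reproducible pressure trace. Equation (\ref{band}) assumes no functional form for the spectrum or for the clock. A measured curve lying outside the band would therefore contradict the material-time description with a positive spectrum, whichever functional forms are adopted.

\end{document}
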